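\documentclass[reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{addendum}[theorem]{Addendum}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand\theenumi{\roman{enumi}}

\newcommand\fu{\mathfrak{u}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fa{\mathfrak{a}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fc{\mathfrak{c}}
\newcommand\R{\mathbb{R}}
\newcommand\orb{\mathcal{O}}
\newcommand\ad{\operatorname{ad}}
\newcommand\id{\operatorname{id}}
\newcommand\im{\operatorname{im}}
\newcommand\norm[1]{\lVert#1\rVert}
\renewcommand\subset{\subseteq}

\title{Local Minima and the Real Convexity Theorem}
\author{Claude}
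\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of O'Shea and Sjamaar on
the moment map image of the fixed-point set of an antisymplectic
involution.  A Hessian computation and a mountain pass argument show
that a local minimum of the norm-square of the moment map on the
fixed-point set is a global minimum on the ambient manifold.  The
description of the image then follows by shifting.  The proof applies
to all connected symplectic manifolds with proper moment map, and to
each component of the fixed-point set separately.  It uses no
invariant theory, symplectic normal form, gradient flow or
stratification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section;introduction}

This paper contains a short proof of the real convexity theorem of
O'Shea and Sjamaar \cite[Theorem 3.1]{oshea-sjamaar}.  That theorem
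reduces questions such as the determination of the singular values of
a sum of two rectangular matrices to questions about Kirwan polytopes.

Consider a connected symplectic manifold $M$ on which a compact
connected Lie group $U$ acts with proper moment map $\Phi$.  Suppose
that $M$ carries an antisymplectic involution $\tau$, which has fixed
points and is compatible with an involution $\sigma$ of $U$.  When $U$
is a torus, $\sigma$ is inversion and $M$ is compact, Duistermaat
\cite{duistermaat} found that $M^\tau$ and $M$ have the same image
under $\Phi$.  O'Shea and Sjamaar proved that in general the image of
$M^\tau$ consists of those points of $\Phi(M)$ on which $\sigma$ acts
by $-1$.  They also gave a necessary condition for a point to be a
vertex of the resulting polyhedron.

Their proof treats projective and affine varieties first, by means of
invariant sections of line bundles.  It reaches the general case
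through normal forms, affine models and the local moment cones of
\cite{sjamaar}.  The closest predecessor of our argument is a shorter
proof of the description of the image, given by Paradan
\cite[\S3]{paradan} for K\"ahler manifolds.  He shifts the moment map
and shows that the open stratum of the Kirwan--Ness stratification is
dense in $M^\tau$.  Baird and Heydari \cite[\S3.2]{baird-heydari} have
shown, with no K\"ahler hypothesis, that the codimension of a stratum
is halved on intersecting with $M^\tau$.  Both of these papers rest on
Kirwan's stratification theorem \cite{kirwan;book} and on the
convergence of the gradient flow of $\norm\Phi^2$ \cite{lerman}.

We keep the shifting trick and replace the rest by an observation
about a single tangent space.  If a critical point of $\norm\Phi^2$ is
not a local minimum, then the Hessian is negative definite on a
nonzero \emph{symplectic} subspace.  At a point of $M^\tau$ this
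subspace is $\tau$-stable, so it contains a nonzero vector tangent to
$M^\tau$.  Hence a local minimum on $M^\tau$ is a local minimum on
$M$.  The subspace also has dimension at least two, which leaves no
room for a mountain pass.  Hence a local minimum on $M$ is a global
minimum.

These steps have classical sources.  The Hessian computation is a
pared-down version of Kirwan's \cite[\S4]{kirwan;book}, and the fact
that $\norm\Phi^2$ has only one locally minimal value is also due to
her \cite{kirwan;convexity}.  The comparison of Hessians on $M$ and
$M^\tau$ goes back to Duistermaat, and the use of the absence of index
one to Atiyah \cite{atiyah} and Guillemin and Sternberg
\cite{guillemin-sternberg}.  Our contribution is to isolate what the
real theorem needs and to prove it directly, by calculus and linear
algebra.  Apart from textbook facts on compact groups and symmetric
pairs, we quote only Kirwan's convexity theorem for $M$ itself.  It
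plays no part in identifying the image of $M^\tau$, and serves only to
tell us afterwards that the set so identified is a convex polyhedron.

Section \ref{section;elementary} fixes the setting and Section
\ref{section;main} states the theorem.  We study the critical points
of $\norm\Phi^2$ in Section \ref{section;critical} and deduce the
theorem in Section \ref{section;proof}.  The mountain pass lemma,
which involves no symplectic geometry, is proved in Appendix
\ref{section;pass}.

\section{Elementary properties}\label{section;elementary}

Let $U$ be a compact connected Lie group and $\sigma$ an automorphism
with $\sigma^2=\id$.  We write $\fu=\fk\oplus\fq$ for the splitting of
the Lie algebra into the $+1$ and $-1$ eigenspaces of $\sigma$, and
$K$ for the identity component of $U^\sigma$.  We identify $\fu^*$
with $\fu$ by an inner product which is invariant under $U$ and
$\sigma$.  Stabilizers are denoted by subscripts and fixed-point sets
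by superscripts.  If $U$ acts on $M$, then $\xi_M$ is the vector field
with flow $m\mapsto\exp(t\xi)m$.

\begin{definition}[\cite{oshea-sjamaar}]
A \emph{Hamiltonian $(U,\sigma)$-manifold} is a symplectic
$U$-manifold $(M,\omega)$ together with an equivariant map $\Phi\colon
M\to\fu$ and a smooth involution $\tau$ of $M$ such that
\begin{gather}
d\langle\Phi,\xi\rangle=\omega(\xi_M,\cdot\,),
\label{equation;moment}\\
\tau^*\omega=-\omega,\qquad\Phi\circ\tau=-\sigma\circ\Phi,\qquad
\tau(um)=\sigma(u)\tau(m)\label{equation;real}
\end{gather}
for all $\xi\in\fu$, $u\in U$ and $m\in M$.
\end{definition}

By \eqref{equation;real}, $\Phi$ maps $M^\tau$ into $\fq$ and $K$
preserves each component of $M^\tau$.  Equivariance and
\eqref{equation;moment} give the usual formulas
\begin{equation}\label{equation;derivative}
d\Phi_m\bigl(\xi_M(m)\bigr)=[\xi,\Phi(m)],\qquad
\im d\Phi_m=\fu_m^\perp.
\end{equation}

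Together $U$ and $\tau$ define an action of the compact group
$U\rtimes\{\pm1\}$.  Fix a Riemannian metric on $M$ invariant under
this group.  The exponential map at $m$ identifies a ball in $T_mM$
with a neighbourhood of $m$, and in this chart the stabilizer of $m$
acts linearly.  In particular, for a closed subgroup $H$ of
$U\rtimes\{\pm1\}$, the set $M^H$ is near each of its points $m$ a
submanifold with tangent space $(T_mM)^H$.

\begin{example}[shifting]\label{example;shift}
Let $\lambda\in\fq$ and let $\orb$ be the $U$-orbit of $-\lambda$.
Its standard symplectic form is
$\omega_\nu([\xi,\nu],[\eta,\nu])=\langle\nu,[\xi,\eta]\rangle$ and
its moment map is the inclusion.  The map $-\sigma$ fixes $-\lambda$
and sends $u\nu$ to $\sigma(u)(-\sigma\nu)$, so it preserves $\orb$.
It sends $[\xi,\nu]$ to $[\sigma\xi,-\sigma\nu]$, so it reverses the
symplectic form.  Thus $M\times\orb$ is a Hamiltonian
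$(U,\sigma)$-manifold with moment map
$$
\Psi(m,\nu)=\Phi(m)+\nu
$$
and involution $\tau\times(-\sigma)$, whose fixed-point set is
$M^\tau\times(\orb\cap\fq)$.  If $M$ is connected and $\Phi$ is
proper, then $M\times\orb$ is connected and $\Psi$ is proper.
\end{example}

\section{The main result}\label{section;main}

Let $\fa$ be a maximal abelian subspace of $\fq$, let $A=\exp\fa$, and
extend $\fa$ to a maximal abelian subalgebra $\ft$ of $\fu$.  By
maximality, $\ft\cap\fq=\fa$.  The restricted roots are the nonzero
restrictions to $\fa$ of the roots of $(\fu,\ft)$.  Choose positive
roots and positive restricted roots compatibly, so that a root which
does not vanish on $\fa$ is positive exactly when its restriction is.
The closed Weyl chambers then satisfy
$$
\fa_+=\ft_+\cap\fa=\ft_+\cap\fq.
$$
We use two standard facts \cite[Chapters V and VII]{helgason}: every
$U$-orbit in $\fu$ meets $\ft_+$ in exactly one point, and every
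$K$-orbit in $\fq$ meets $\fa_+$.

For $X\subset M$ put $\Delta(X)=\Phi(X)\cap\ft_+$.  Kirwan's convexity
theorem \cite{kirwan;convexity}, in the form given in
\cite{hilgert-neeb-plank}, \cite{sjamaar} and \cite[Theorem
1.1]{lmtw}, states that $\Delta(M)$ is a closed convex polyhedral set
if $M$ is connected and $\Phi$ is proper.  As in \cite{sjamaar}, this
means that it is cut out by a locally finite family of closed
half-spaces.  For compact $M$ it is a polytope.

\begin{theorem}[O'Shea and Sjamaar]\label{theorem;main}
Let $M$ be a connected Hamiltonian $(U,\sigma)$-manifold with proper
moment map $\Phi$ and with $M^\tau\ne\emptyset$.
\begin{enumerate}
\item\label{item;image}
$\Delta(M^\tau)=\Delta(M)\cap\fa$.  Consequently $\Delta(M^\tau)$ is a
closed convex polyhedral subset of $\fa$.
\item\label{item;vertex}
Let $\lambda$ be a vertex of $\Delta(M^\tau)$.  Then
$A\subset[U_\lambda,U_\lambda]\,U_m$ for every $m\in M^\tau$ with
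$\Phi(m)=\lambda$.  In particular, a vertex which lies in the interior
of $\ft_+$ is the image of an $A$-fixed point of $M^\tau$.
\end{enumerate}
\end{theorem}

The proof gives the following refinement, which was obtained for
projective manifolds in \cite[\S5]{oshea-sjamaar} and for K\"ahler
manifolds in \cite{paradan}.

\begin{addendum}\label{addendum;component}
Under the same hypotheses, $\Delta(X)=\Delta(M)\cap\fa$ for every
connected component $X$ of $M^\tau$.
\end{addendum}

\section{Critical points}\label{section;critical}

Let $M$ be a Hamiltonian $(U,\sigma)$-manifold and put
$f=\frac12\norm\Phi^2$.  This function is invariant under $U$ and
$\tau$.  Local minima are never required to be strict.

\begin{proposition}\label{proposition;hessian}
Let $m$ be a critical point of $f$ which is not a local minimum.  Then
the Hessian of $f$ is negative definite on a nonzero symplectic
subspace $E_-$ of $T_mM$.  If $\tau(m)=m$, we can take $E_-$ to be
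$\tau_*$-stable.
\end{proposition}

\begin{proof}
Put $\beta=\Phi(m)$ and $h=\langle\Phi,\beta\rangle$.  Then
\begin{equation}\label{equation;square}
f-f(m)=\tfrac12\norm{\Phi-\beta}^2+h-h(m).
\end{equation}
Hence $m$ is a critical point of $h$, and the Hessians of $f$ and $h$
agree on $\ker d\Phi_m$.  By \eqref{equation;moment} the group
$\exp(t\beta)$ fixes $m$.  It acts on $T_mM$ by orthogonal maps
$e^{tB}$.  In the exponential chart at $m$ we have $\beta_M(x)=Bx$,
and so $dh_x=\omega_x(Bx,\cdot\,)$.  It follows that $dh_x=0$ for
small $x\in\ker B$, and that the Hessian of $h$ at $m$ is
$$
Q(v,w)=\omega_m(Bv,w).
$$

Consider the following subspaces of $T_mM$:
$$
E=d\Phi_m^{-1}(\fu_\beta),\qquad
F=\{\,\xi_M(m)\mid\xi\in\fu_\beta^\perp\,\}.
$$
By \eqref{equation;moment}, $E$ is the symplectic orthogonal of $F$.
Since $\ad\beta$ maps $\fu_\beta^\perp$ bijectively to itself,
\eqref{equation;derivative} shows that $E\cap F=0$.  Therefore $E$ is
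symplectic and $T_mM=E\oplus F$.  Equivariance of $\Phi$ gives
$d\Phi_m(Bv)=[\beta,d\Phi_m(v)]$, whence
\begin{equation}\label{equation;kernel}
\ker B\subset E,\qquad BE\subset\ker d\Phi_m\subset E.
\end{equation}
As $E$ is symplectic and $B$-stable, the null space of $Q|_E$ is $\ker
B$.  Diagonalizing $Q|_E$ with respect to the metric, we obtain an
orthogonal decomposition
$$
E=E_-\oplus\ker B\oplus E_+,
$$
where $E_-$ is the sum of the negative and $E_+$ the sum of the
positive eigenspaces.

Suppose that $E_-=0$.  The second derivative of $h$ in the directions
of $E_+$ is positive definite at the origin of the chart, and hence on
a small ball $Y\subset E$ about the origin.  Let $x+y\in Y$ with
$x\in\ker B$ and $y\in E_+$.  The function $t\mapsto h(x+ty)$ is
convex on $[0,1]$ and has derivative zero at $t=0$.  Moreover $h$ is
constant on $Y\cap\ker B$.  Thus $h(x+y)\ge h(x)=h(m)$, and
\eqref{equation;square} shows that $f\ge f(m)$ on $Y$, and so on $UY$.
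But $F$ is tangent to the orbit $Um$, so the action map $U\times Y\to
M$ is a submersion at $(1,m)$ and $UY$ is a neighbourhood of $m$.
This makes $m$ a local minimum, contrary to assumption.  Therefore
$E_-\ne0$.

The maps $e^{tB}$ preserve $E$, $Q$ and the metric, so $BE_-\subset
E_-$.  Since $B$ is injective on $E_-$, we find from
\eqref{equation;kernel} that $E_-=BE_-\subset\ker d\Phi_m$.  On $E_-$
the Hessian of $f$ is therefore equal to $Q$, and is negative
definite.  For nonzero $v\in E_-$ we have $Bv\in E_-$ and
$\omega_m(Bv,v)=Q(v,v)<0$, so $E_-$ is symplectic.

Finally let $\tau(m)=m$.  Then $\sigma\beta=-\beta$, so $\fu_\beta$ is
$\sigma$-stable, and $h\circ\tau=h$ by \eqref{equation;real}.  Also
$d\Phi_m\circ\tau_*=-\sigma\circ d\Phi_m$.  Hence $\tau_*$ preserves
$E$, $Q$ and the metric, and therefore $E_-$.
\end{proof}

\begin{theorem}\label{theorem;minimum}
Assume that $M$ is connected and $\Phi$ is proper.  Then every local
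minimum of $f|_{M^\tau}$ is a global minimum of $f$ on $M$.
\end{theorem}

\begin{proof}
Let $m$ be a local minimum of $f|_{M^\tau}$.  For every $v\in T_mM$
the vector $v+\tau_*v$ is tangent to $M^\tau$.  Since $f$ is
$\tau$-invariant, $2\,df_m(v)=df_m(v+\tau_*v)=0$.  Thus $m$ is a
critical point of $f$.

Suppose that $m$ is not a local minimum of $f$ on $M$, and let $E_-$
be the $\tau_*$-stable subspace provided by Proposition
\ref{proposition;hessian}.  The involution $\tau_*$ reverses the
nonzero form $\omega_m|_{E_-}$, so it is not equal to $-\id$ on $E_-$.
It therefore fixes a nonzero vector of $E_-$.  This vector is tangent
to $M^\tau$ and the Hessian of $f$ is negative on it, which
contradicts the choice of $m$.

So $m$ is a local minimum on $M$.  A nonzero symplectic space has
dimension at least two, so Proposition \ref{proposition;hessian} also
shows that $f$ satisfies the hypothesis of Lemma \ref{lemma;pass}.  By
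that lemma $m$ is a global minimum.
\end{proof}

\section{Proof of the main theorem}\label{section;proof}

\begin{proof}[Proof of Theorem \textup{\ref{theorem;main}%
\eqref{item;image}} and Addendum \textup{\ref{addendum;component}}]
Let $X$ be a component of $M^\tau$.  Because $\Phi(M^\tau)\subset\fq$,
we have
$$
\Delta(X)\subset\Delta(M^\tau)\subset\Delta(M)\cap\fa.
$$
Conversely, let $\lambda\in\Delta(M)\cap\fa$ and form the shifted
manifold $M\times\orb$ of Example \ref{example;shift}.  Its moment map
$\Psi$ vanishes somewhere, because $\lambda\in\Phi(M)$.  The set
$X\times(\orb\cap\fq)$ is nonempty, and is open and closed in the
fixed-point set of the involution.  The proper function
$\frac12\norm\Psi^2$ attains a minimum on this set, at $(m,\nu)$ say.
By Theorem \ref{theorem;minimum} this is a global minimum on
$M\times\orb$, so $\Psi(m,\nu)=0$.

We have found $m\in X$ with $\Phi(m)=-\nu\in U\lambda\cap\fq$.  Choose
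$k\in K$ such that $k\Phi(m)\in\fa_+$.  Then $km\in X$ and
$\Phi(km)\in U\lambda\cap\ft_+=\{\lambda\}$.  Hence
$\lambda\in\Delta(X)$, and the three sets displayed above are equal.
The last of them is closed, convex and polyhedral, being the
intersection of $\Delta(M)$ with a linear subspace.
\end{proof}

The vertex condition is the real counterpart of a criterion in
\cite{sjamaar}.  We derive it from \eqref{item;image} by restricting
$\Phi$ to a fixed-point submanifold, a device used by Guillemin and
Sternberg \cite{guillemin-sternberg}.

\begin{proof}[Proof of Theorem \textup{\ref{theorem;main}%
\eqref{item;vertex}}]
Let $H$ be the identity component of $U_m$.  Its Lie algebra
$\fh=\fu_m$ is contained in $\fu_\lambda$, and both algebras are
$\sigma$-stable because $\tau(m)=m$ and $\sigma\lambda=-\lambda$.  Let
$\fc$ be the orthogonal complement of $[\fu_\lambda,\fu_\lambda]+\fh$
in $\fu_\lambda$.  Then $\fc$ is $\sigma$-stable and central in
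$\fu_\lambda$.  In particular $\fc\subset\ft$, and so
$\fc=(\fc\cap\fk)\oplus(\fc\cap\fa)$.  We assert that $\fc\cap\fa=0$.

Let $Z$ be the component of $M^H$ through $m$ and let
$V=(\fh^\perp)^H$.  By equivariance $\Phi(Z)\subset\fu^H$, and by
\eqref{equation;moment} the function $\langle\Phi,\xi\rangle$ is
constant on $Z$ for $\xi\in\fh$.  Thus $\Phi$ maps $Z$ into
$\lambda+V$.  The map $d\Phi_m\colon T_mM\to\fh^\perp$ is
$H$-equivariant, and it is surjective by \eqref{equation;derivative}.
Averaging over $H$, we see that it maps $T_mZ=(T_mM)^H$ onto $V$.  It
follows that $\Phi(Z)$ contains a neighbourhood of $\lambda$ in
$\lambda+V$.

Now let $\eta\in\fc\cap\fa$.  As $\eta$ is orthogonal to $\fh$ and
central in $\fu_\lambda$, it lies in $V$.  So $\lambda+t\eta\in\Phi(M)$
for small $\lvert t\rvert$.  A root which vanishes at $\lambda$ is a
root of $\fu_\lambda$ and therefore vanishes at $\eta$, while the
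remaining positive roots are positive at $\lambda$.  Hence
$\lambda+t\eta\in\ft_+$ for small $\lvert t\rvert$ as well.  By
\eqref{item;image} these points belong to $\Delta(M^\tau)$.  Since
$\lambda$ is a vertex, $\eta=0$, as asserted.

Thus $\fc$ is contained in $\fk$ and is orthogonal to $\fa$.  Since
$\fa\subset\fu_\lambda$, this means that
$$
\fa\subset[\fu_\lambda,\fu_\lambda]+\fu_m.
$$
The commutator subgroup $[U_\lambda,U_\lambda]$ is closed and normal
in $U_\lambda$, so $[U_\lambda,U_\lambda]\,U_m$ is a closed subgroup.
Its Lie algebra contains $\fa$, and therefore it contains $A$.  If
$\lambda$ is in the interior of $\ft_+$, then $\fu_\lambda=\ft$ is
abelian, so $\fa\subset\fu_m$ and $A$ fixes $m$.
\end{proof}

\appendix

\section{Mountain passes}\label{section;pass}

The principle behind the next lemma is familiar in critical point
theory, where a mountain pass is recognized by the disconnectedness of
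the nearby set of lower values; see Hofer \cite{hofer}.  We give a
direct proof which allows arbitrary degeneracy and needs no
deformation argument.

\begin{lemma}\label{lemma;pass}
Let $M$ be a connected manifold and $f\colon M\to[0,\infty)$ a proper
smooth function.  Assume that at every critical point which is not a
local minimum the Hessian is negative definite on some two-dimensional
subspace.  Then every local minimum of $f$ is a global minimum.
\end{lemma}

\begin{proof}
We first show that a point $x$ which is not a local minimum has a
neighbourhood $O$ with the following property:
\begin{equation}\label{equation;local}
\text{$O$ contains no local minimum and $O\cap\{f<f(x)\}$ is
connected.}
\end{equation}
If $df_x\ne0$, take a ball about $x$ in a chart having $f-f(x)$ as one
of its coordinates.  Otherwise choose coordinates
$(y,z)\in\R^2\times\R^{n-2}$ centred at $x$, and closed balls $D$ and
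$D'$ about the origins, such that the second derivative of $f$ in the
$y$-variables is negative definite on $O=D\times D'$.  Then $O$
contains no local minimum.  The function $f(\cdot,0)$ is strictly
concave and is critical at $0$, so $f<f(x)$ on $\partial
D\times\{0\}$.  After shrinking $D'$, we have $f<f(x)$ on the
connected set $\partial D\times D'$.  From any point of an interval, a
concave function is nonincreasing in at least one of the two
directions.  So every $(y,z)\in O$ can be joined to $\partial
D\times\{z\}$ by a straight segment in $D\times\{z\}$ along which $f$
does not increase.  This proves \eqref{equation;local}.

Now suppose that $p$ is a local minimum and that $f(q)<f(p)$.  Put
$$
c=\inf_\gamma\max_t f\bigl(\gamma(t)\bigr),
$$
where $\gamma$ ranges over the paths from $q$ to $p$.  Then $c\ge
f(p)>f(q)$.  Let $P$ be the component of the open set $\{f<c\}$ which
contains $q$.  Its closure $\bar P$ is compact.  At a point of $\bar
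P\setminus P$ the value of $f$ is $c$, and such a point is not a local
minimum.  Also $p\notin P$, by the definition of $c$, because $P$ is
path-connected.  Hence $p\notin\bar P$.

We assert that $\bar P$ is open in $\{f\le c\}$.  Since $P$ is open,
we need only consider a point $x\in\bar P\setminus P$.  Take $O$ as in
\eqref{equation;local}.  The connected set $O\cap\{f<c\}$ meets $P$
and is therefore contained in $P$.  An interior point of $O$ at which
$f=c$ is not a local minimum, so it is a limit of points of
$O\cap\{f<c\}$ and lies in $\bar P$.  This proves the assertion.

It follows that $\bar P$ has a compact neighbourhood $C$ in $M$ with
$C\cap\{f\le c\}=\bar P$.  Then $q\in C$ and $p\notin C$, so every
path from $q$ to $p$ meets the frontier of $C$.  The frontier is
compact and $f>c$ on it, so $f\ge c+\varepsilon$ there for some
$\varepsilon>0$.  This contradicts the definition of $c$.
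\end{proof}

\end{document}
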